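# An Elementary Proof of Lyons's Theorem on Random Continued Fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of a theorem of Lyons on the singularity of random continued fractions with two digits. The dimension bounds come from concavity. The threshold is located to four decimal places by hand, using a second-moment identity.

*Subject classification.* Primary 60G30. Secondary 28A78.

*Key words.* Random continued fraction, parabolic fixed point, Hausdorff dimension, Lyapunov exponent.

## §1. Introduction

This note concerns a family of random continued fractions introduced by Lyons (2000). Their origin is the conjecture of Lyons, Pemantle and Peres (1997) that the effective conductance of a Galton-Watson tree has an absolutely continuous law. As Häggström noticed, that conductance can be written as
$$
[1,X_1,1,X_2,\ldots]:=\cfrac{1}{1+\cfrac{1}{X_1+\cfrac{1}{1+\cdots}}}
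$$
with i.i.d. $X_i$. Lyons studied the model case in which each $X_i$ is $0$ or $\alpha$ with equal probabilities, for a fixed $\alpha>0$. Write $\mu_\alpha$ for the law of the continued fraction in this case, and put
$$
\lambda_\alpha:=\frac12\int\log\big[(1+y)(1+y+\alpha)\big]\,d\mu_\alpha(y).
$$
We shall see that the equation $\lambda_\alpha=\frac12\log2$ has exactly one root, $\alpha_c$. Our purpose is to give a simpler proof of the following result.

**Theorem 1.1 (Lyons).** *The support of $\mu_\alpha$ is a Cantor set of Hausdorff dimension less than $1$ for $\alpha>1/2$, and is an interval for $\alpha\le1/2$. For $\alpha>\alpha_c$, some set of Hausdorff dimension less than $1$ has full $\mu_\alpha$-measure, so that $\mu_\alpha$ is singular. The threshold satisfies $0.2688<\alpha_c<0.2689$. For no $\alpha>0$ does $\mu_\alpha$ have an atom.*

For $x,y\ge0$, let
$$
T_xy:=\frac{x+y}{1+x+y},\qquad\text{so that}\qquad T_x'(y)=\frac1{(1+x+y)^2},\qquad T_0^ny=\frac{y}{1+ny}.
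$$
For a word $w=x_1\ldots x_n$ in the letters $0$ and $\alpha$, let $T_w:=T_{x_1}\circ\cdots\circ T_{x_n}$. Since $T_xz-T_xy\le T_0(z-y)$ for $y\le z$, the interval $T_w[0,1]$ has length at most $1/(n+1)$. Hence, for an infinite sequence of letters, the nested intervals $T_{x_1\ldots x_n}[0,1]$ shrink uniformly to a point, which is $[1,x_1,1,x_2,\ldots]$. This point depends continuously on the sequence, so the set of all such points is the support of $\mu_\alpha$.

The assertion about intervals follows at once, just as in Lyons (2000). Let $M$ be the positive root of $M^2+\alpha M=\alpha$, so that $T_\alpha M=M$. Both maps send $[0,M]$ into itself, whence the support lies in $[0,M]$. If $\alpha\le1/2$, then $\alpha\le M$. Thus $T_\alpha0=T_0\alpha\le T_0M$, and the two images cover $[0,M]$. Choosing letters one at a time, we can then represent every point of $[0,M]$.

For the other assertions, Lyons used the theory of parabolic Cantor sets of Urbański (1996), Billingsley's theorem, and results on random matrix products from Bougerol and Lacroix (1985). He enclosed $\alpha_c$ by integrating numerically against a monotone sequence of approximations to $\mu_\alpha$, the $n$th of which is a mixture of $2^n$ distributions. Only the outcome of that computation appears in his paper.

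Here the only theorem quoted is the ergodic theorem for i.i.d. sequences. Both dimension bounds follow from the concavity of $T_w$, with no matrices or distortion estimates. The enclosure of $\alpha_c$ comes from rough bounds on three values of one rational function, and all the arithmetic is displayed.

Later work on $\mu_\alpha$ has gone in other directions. Simon, Solomyak and Urbański (2001) proved absolute continuity for almost every $\alpha\in(0.215,\alpha_c)$. Mihailescu and Urbański (2016) studied exact dimensionality, and Leclerc, Paukkonen and Sahlsten (2025) obtained power Fourier decay. We know of no other proof of Theorem 1.1 as a whole.

Several of our ingredients are borrowed. The argument for the absence of atoms is Lyons's, and bounding dimension by entropy over Lyapunov exponent is a standard plan, which he also follows. Bounding dimension by testing a transfer operator on a positive function is familiar too; see Falk and Nussbaum (2016) or Pollicott and Vytnova (2022). Lyons remarked that $\lambda_\alpha$ is best estimated with a norm that makes the integrand nearly constant, though he had no error bounds for such a choice. Section 3 supplies them. The coordinate used there is suggested by the coherent potential approximation of Soven (1967), and taking moments of the recursion is in the spirit of the weak disorder expansions of Derrida and Gardner (1984). No result of these papers is assumed.

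Section 2 proves the rest of Theorem 1.1 apart from the location of $\alpha_c$, which is the subject of Section 3.

## §2. Proof of Theorem 1.1

Put $Y_n:=[1,X_{n+1},1,X_{n+2},\ldots]$ for $n\ge0$. Each $Y_n$ has law $\mu_\alpha$ and is independent of $X_1,\ldots,X_n$. Also,
$$
Y_{n-1}=T_{X_n}Y_n,\qquad \lambda_\alpha=\mathbf E\log(1+X_1+Y_1).
$$
If one of $X_1,\ldots,X_n$ equals $\alpha$, then $Y_0\ge T_0^n\alpha$. Therefore
$$
\mathbf P\Big[Y_0<\frac1{n+1/\alpha}\Big]\le2^{-n}. \tag{2.1}
$$

Each $T_w$ is increasing and concave, being a composition of such maps. This yields the following covering lemma.

**Lemma 2.1.** *Let $s>0$, and let $\rho_w>0$ satisfy $\sum_w\rho_w^s<\infty$, the sum being over all finite words. There is a Borel set of Hausdorff dimension at most $s$ containing every point $y$ with the following property: for infinitely many $w$, there is $z\in[0,1]$ such that $y=T_wz$ and $T_w'(z)\le\rho_w$.*

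*Proof.* By concavity, $0\le T_w1-T_wz\le T_w'(z)$. So $y$ lies in infinitely many of the intervals $[T_w1-\rho_w,\,T_w1]$. The set of points that do so is covered by the intervals with $|w|\ge n$, for every $n$. Its $s$-dimensional Hausdorff measure is therefore zero. ∎

We begin with the support when $\alpha>1/2$. Let
$$
h(y):=\frac1{y(1+y)},\qquad q(t):=\frac1{t(1+2t)}.
$$
Direct substitution gives
$$
T_x'(y)\,h(T_xy)=q(x+y),\qquad h(y)=q(y)+q(y+\tfrac12).
$$
(Thus $h$ is an invariant density in the borderline case $\alpha=1/2$.) Since $q$ is continuous and strictly decreasing, there is $\epsilon\in(0,1)$ such that $q(y+\alpha)\le q(y+\frac12)-3\epsilon$ for all $y\in[0,1]$. Put $s:=1-\epsilon/2$, and for functions $f$ on $(0,1]$ define
$$
(Lf)(y):=\sum_{x\in\{0,\alpha\}}T_x'(y)^s\,f(T_xy).
$$
With $t:=x+y$, we have
$$
T_x'(y)^s\,h(T_xy)=(1+t)^\epsilon q(t)\le(1+\epsilon t)\,q(t)\le q(t)+\epsilon .
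$$
Summing over $x$ gives $Lh\le h-\epsilon$. Hence $\epsilon L^n1\le L^nh-L^{n+1}h$, and the sum over $n$ telescopes:
$$
\sum_wT_w'(y)^s=\sum_{n\ge0}(L^n1)(y)\le h(y)/\epsilon<\infty\qquad(0<y\le1).
$$
We may thus apply Lemma 2.1 with $\rho_w:=T_w'(T_\alpha0)$. Whenever $x_{n+1}=\alpha$, the point $[1,x_1,1,x_2,\ldots]$ equals $T_wz$ with $w=x_1\ldots x_n$ and $z\ge T_\alpha0$, and then $T_w'(z)\le\rho_w$ by concavity. This happens for infinitely many $n$, except for countably many sequences. So the support has dimension at most $s<1$.

Next let $\alpha>0$ be arbitrary, and suppose that $\mu_\alpha$ has atoms. Among the finitely many of greatest mass, let $y$ be the rightmost. We have $y>0$ by (2.1), and $y\le M<1$. Thus $t:=y/(1-y)>y$, and
$$
\mu_\alpha\{y\}=\mathbf P[X_1+Y_1=t]=\tfrac12\mu_\alpha\{t\}+\tfrac12\mu_\alpha\{t-\alpha\}<\mu_\alpha\{y\},
$$
a contradiction. In particular, the support has no isolated points. For $\alpha>1/2$, it also contains no interval, and so is a Cantor set.

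We turn to singularity. By the chain rule and the ergodic theorem, applied to a bounded function of the i.i.d. sequence $(X_k)$,
$$
-\frac1n\log T_{X_1\ldots X_n}'(Y_n)=\frac2n\sum_{k=1}^n\log(1+X_k+Y_k)\longrightarrow2\lambda_\alpha\quad\text{a.s.}
$$
Suppose that $2\lambda_\alpha>\log2$. Choose $\theta\in(\log2,\,2\lambda_\alpha)$ and then $s<1$ with $s\theta>\log2$. The numbers $\rho_w:=e^{-\theta|w|}$ satisfy $\sum_w\rho_w^s=\sum_n2^ne^{-s\theta n}<\infty$. Since $Y_0=T_{X_1\ldots X_n}Y_n$, Lemma 2.1 provides a fixed set of dimension at most $s$ that contains $Y_0$ almost surely.

Finally, couple all values of $\alpha$ by writing $X_i=\alpha\xi_i$ with $\xi_i\in\{0,1\}$. Then $Y_1$ is a uniform limit of continuous nondecreasing functions of $\alpha$. Hence $\lambda_\alpha=\mathbf E\log(1+\alpha\xi_1+Y_1)$ is continuous and strictly increasing. To finish the proof, including the existence of $\alpha_c$, it suffices to show that $2\lambda_\alpha-\log2$ changes sign within $(0.2688,\,0.2689)$.

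## §3. Second Moments

Define $r>3$ by
$$
\alpha=\frac8{r(r-3)},
$$
and let
$$
\ell(y):=2+(r-2)y,\qquad \phi(y):=\frac{2-ry}{\ell(y)},\qquad U:=\phi(Y_1).
$$
On $[0,1]$, the function $\phi$ decreases from $1$ to $2/r-1$, so $|U|\le1$. For $u\in[-1,1]$, put
$$
W(u):=r^2-\frac{g_+^2+g_-^2}2-\frac{(1+\beta)g_++(1-\beta)g_-}r,
$$
where
$$
g_+:=\frac{(r-1)^2}{r-u},\qquad g_-:=\frac{(r-3)^2}{r+u},\qquad \beta:=\frac{2r-4}{4r-5}\in(0,\tfrac12).
$$
The first identity below reduces our problem to a rough estimate of $\mathbf E[U^2]$, and the second provides that estimate.

**Proposition 3.1.** *For every $\alpha>0$,*
$$
2\lambda_\alpha=\mathbf E\log\frac{r^2-U^2}{(r-1)(r-3)}\qquad\text{and}\qquad \mathbf E\big[U^2\,W(U)\big]=1 .
$$
*On $[-1,1]$, we have $g_+>g_-$, and $W$ is decreasing.*

*Proof.* Let $\sigma:=1$ if $X_1=0$ and $\sigma:=-1$ if $X_1=\alpha$, and let $c:=r-2+\sigma$. Thus $\sigma$ is a fair sign independent of $U$. By the choice of $r$, in both cases
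$$
2(r-\sigma)=c\,(2+rX_1).
$$
Write $Z:=X_1+Y_1$ and $U_0:=\phi(Y_0)$. From $Y_0=Z/(1+Z)$, we get $(1+Z)\ell(Y_0)=2+rZ$ and $U_0=\big(2-(r-2)Z\big)/(2+rZ)$. Therefore
$$
\begin{aligned}
(r-\sigma U)\,\ell(Y_1)&=2(r-\sigma)+rcY_1=c\,(2+rZ),\\
(rU_0-\sigma)(2+rZ)&=2(r-\sigma)-rcZ=c\,U\ell(Y_1).
\end{aligned}
$$
The first line says that
$$
(1+Z)\,\frac{\ell(Y_0)}{\ell(Y_1)}=\frac{r-\sigma U}c .
$$
Take logarithms and then expectations. The terms involving $\ell$ cancel because $Y_0$ and $Y_1$ have the same law, and averaging over $\sigma$ gives the first identity.

The two lines together say that
$$
rU_0=\sigma+GU,\qquad\text{where}\quad G:=\frac{c^2}{r-\sigma U}=g_\sigma(U). \tag{3.1}
$$
Now $U_0$ has the same law as $U$. Also, $rG=c^2+\sigma GU$, while $\mathbf E[c^2]=r^2-4r+5$ and $\mathbf E[\sigma c^2]=2r-4$. Taking the mean of (3.1), we find
$$
r^2\,\mathbf E[U]=\mathbf E[rGU]=(r^2-4r+5)\,\mathbf E[U]+\mathbf E[\sigma GU^2],
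$$
that is, $(4r-5)\,\mathbf E[U]=\mathbf E[\sigma GU^2]$. Consequently,
$$
r\,\mathbf E[\sigma GU]=(2r-4)\,\mathbf E[U]+\mathbf E[GU^2]=\mathbf E\big[(1+\beta\sigma)GU^2\big].
$$
The mean square of (3.1) is thus
$$
r^2\,\mathbf E[U^2]=1+\frac2r\,\mathbf E\big[(1+\beta\sigma)GU^2\big]+\mathbf E[G^2U^2].
$$
After averaging over $\sigma$, this is the second identity.

Lastly, for $|u|\le1$,
$$
\frac{r-1}{r-u}\ge\frac{r-1}{r+1}>\frac{r-3}{r-1}\ge\frac{r-3}{r+u}.
$$
This gives $g_+>g_->0$ and, on squaring, $g_+'>-g_-'>0$. Hence $W'<0$. ∎

**Proposition 3.2.** *We have $2\lambda_\alpha<\log2$ when $r=7.1579$, and $2\lambda_\alpha>\log2$ when $r=7.157$.*

*Proof.* Put $\delta:=10-(r-4)^2$, so that $2(r-1)(r-3)=r^2-\delta$. By Proposition 3.1,
$$
2\lambda_\alpha-\log2=\mathbf E\log\Big(1-\frac{U^2}{r^2}\Big)-\log\Big(1-\frac\delta{r^2}\Big). \tag{3.2}
$$
For both values of $r$, we have $51.2<r^2<51.3$. In bounding $W$, we use
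$$
g_++g_-\le(1+\beta)g_++(1-\beta)g_-\le\tfrac32g_++\tfrac12g_- .
$$

Let $r=7.1579$, so that $\delta=0.02766\ldots<1/36$. At $u=-1$, we have $g_+>4.6$ and $g_->2.8$, whence
$$
W(-1)<51.3-14.5-1<36 .
$$
Proposition 3.1 now gives $\mathbf E[U^2]\ge1/36>\delta$. By Jensen's inequality, (3.2) is negative.

Let $r=7.157$, so that $\delta=0.033351$. At $u=0.6$, we have $g_+<5.79$ and $g_-<2.23$. At $u=1$, we have $g_+<6.2$ and $g_-<2.2$. Hence
$$
W(0.6)>51.2-19.25-1.4>30.5,\qquad W(1)>51.2-21.64-1.5>28 .
$$
The event $U>0.6$ is the event $Y_1<1/(2r-1.5)$. Since $2r-1.5>12.8>9+1/\alpha$, it has probability at most $2^{-9}$ by (2.1). Therefore
$$
1=\mathbf E\big[U^2\,W(U)\big]\ge30.5\,\mathbf E[U^2]-2.5\cdot2^{-9},
$$
and so $\mathbf E[U^2]<0.033$. For $0\le t\le1/51$, the logarithmic series gives
$$
t\le-\log(1-t)\le t+\frac{t^2}{2(1-t)}\le1.01\,t .
$$
Thus (3.2) is at least $(\delta-1.01\,\mathbf E[U^2])/r^2>(0.033351-0.03333)/r^2>0$. ∎

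These two values of $r$ correspond to $\alpha=0.2688006\ldots$ and $\alpha=0.2688926\ldots$, respectively. Both lie in $(0.2688,\,0.2689)$, so Theorem 1.1 is proved.

## References

Bougerol, P. and Lacroix, J. (1985) *Products of Random Matrices with Applications to Schrödinger Operators.* Birkhäuser, Boston.

Derrida, B. and Gardner, E. (1984) Lyapounov exponent of the one dimensional Anderson model: weak disorder expansions, *J. Physique* **45**, 1283–1295.

Falk, R. S. and Nussbaum, R. D. (2016) A new approach to numerical computation of Hausdorff dimension of iterated function systems: applications to complex continued fractions, arXiv:1612.00869.

Leclerc, G., Paukkonen, S. and Sahlsten, T. (2025) Fourier decay in parabolic $C^{1+\alpha}$ systems with overlaps, arXiv:2505.15468.

Lyons, R. (2000) Singularity of some random continued fractions, *J. Theoret. Probab.* **13**, 535–545; arXiv:math/9909097.

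Lyons, R., Pemantle, R. and Peres, Y. (1997) Unsolved problems concerning random walks on trees, in *Classical and Modern Branching Processes*, K. Athreya and P. Jagers (editors), pp. 223–238. Springer, New York.

Mihailescu, E. and Urbański, M. (2016) Random countable iterated function systems with overlaps and applications, *Adv. Math.* **298**, 726–758; arXiv:1405.2942.

Pollicott, M. and Vytnova, P. (2022) Hausdorff dimension estimates applied to Lagrange and Markov spectra, Zaremba theory, and limit sets of Fuchsian groups, *Trans. Amer. Math. Soc. Ser. B* **9**, 1102–1159; arXiv:2012.07083.

Simon, K., Solomyak, B. and Urbański, M. (2001) Invariant measures for parabolic IFS with overlaps and random continued fractions, *Trans. Amer. Math. Soc.* **353**, 5145–5164.

Soven, P. (1967) Coherent-potential model of substitutional disordered alloys, *Phys. Rev.* **156**, 809–813.

Urbański, M. (1996) Parabolic Cantor sets, *Fund. Math.* **151**, 241–277.
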